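# A short variational proof of Judge's spectral degeneration theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judge proved two theorems about a manifold whose neck degenerates to a pair of cusps: an eigenvalue count with bounded remainder, and convergence of rescaled eigenfunctions to a nonzero limit. We give short, independent proofs of both. For the count, we trap the radial quadratic form between two forms that become flat after a change of variable. This replaces the Sturm–Liouville asymptotics of the existing proof and uses no derivatives of the warping function. For convergence, a single integration-by-parts identity controls the neck, gives compactness and makes the convergence strong. Neither proof uses the spectral theory of the limit manifold.

## 1. Statements and previous work

We work in the setting of Judge [J]. Let $N$ be a closed manifold of dimension $d+1\ge2$ containing a collar $I\times M$. Here $(M,h)$ is a closed connected Riemannian manifold, and $I$ is a compact interval with $0$ in its interior. Put $N^0=N\setminus(\{0\}\times M)$. Let $\rho$ be smooth and positive on $\mathbb R^2\setminus\{0\}$, and positively homogeneous of degree one.

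Let $g_\varepsilon$, $\varepsilon\neq0$, be Riemannian metrics on $N$ that converge as $\varepsilon\to0$, locally uniformly on $N^0$, to a metric $g_0$. Assume that
$$
g_\varepsilon=\rho(\varepsilon,t)^{2a}\,dt^2+\rho(\varepsilon,t)^{2b}\,h\qquad\text{on } I\times M,
$$
where $b>0$. Write $\Delta_\varepsilon\ge0$ for the Laplacian and $dV_\varepsilon$ for the volume measure, and set
$$
c_\pm=\rho(0,\pm1),\qquad \beta=bd .
$$
We take $\varepsilon>0$; for the other sign, replace $\rho(\varepsilon,t)$ by $\rho(-\varepsilon,t)$. All functions are real-valued.

**Theorem A** ([J, Theorems 1.3 and 7.1]). *Let $a=-1$ and $\Lambda>0$. As $\varepsilon\to0$, the number of eigenvalues of $\Delta_\varepsilon$ in $[0,\Lambda]$, counted with multiplicity, is*
$$
\mathcal N_\Lambda(\varepsilon)=\frac{\omega_++\omega_-}{\pi}\,\log\frac1\varepsilon+O_\Lambda(1),
\qquad
\omega_\pm=\frac1{c_\pm}\sqrt{\Lambda-\Big(\frac{c_\pm bd}{2}\Big)^2}.
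$$
*The square root of a negative number is read as zero.*

**Theorem B** ([J, Theorems 1.2 and 5.1], for $a\le-1$). *Let $a$ be any real number. Let $\varepsilon_j\to0$, and let $\psi_j\ne0$ satisfy $\Delta_{\varepsilon_j}\psi_j=\lambda_j\psi_j$ with $\lambda_j\le\Lambda$. After passing to a subsequence and multiplying each $\psi_j$ by a constant, we have $\lambda_j\to\lambda_*$ and $\psi_j\to\psi_*$ in $H^1_{\rm loc}(N^0,g_0)$. The limit is a smooth nonzero solution of $\Delta_0\psi_*=\lambda_*\psi_*$.*

*Suppose also that every $\psi_j$ has mean zero on every fibre $\{t\}\times M$. Then so does $\psi_*$, and the following limits hold in $L^2(N^0,dV_0)$:*

1. *$(dV_{\varepsilon_j}/dV_0)^{1/2}\,\psi_j\to\psi_*$;*
2. *$\psi_j\to\psi_*$, provided $a+bd>-1$. This condition always holds when $a=-1$.*

These statements correct two points in the arXiv text of [J]. The prefactor $1/c_\pm$ is printed there as $c_\pm$. Also, the global $L^2$ convergence is stated there without a density factor, which is needed when $a+bd\le-1$. Section 5 shows that both corrections are necessary.

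### Previous work

For hyperbolic surfaces, Theorem A is due to Ji and Zworski [JZ], following Wolpert [W1] and Ji [Ji]. In that case Theorem B is due to Wolpert [W2] and Ji [Ji]. Fissmer and Hamenstädt [FH, Theorem B] proved eigenfunction convergence for more general shrinking cross-sections, with the particular longitudinal metric $dt^2/(\varepsilon^2+t^2)$.

Judge's proof of Theorem A has two parts.

* He controls the nonconstant Fourier modes by proving that their eigenvalues are continuous at $\varepsilon=0$. This uses a compact resolvent theorem, decay of cusp forms and Theorem B.
* He puts the radial operator in Liouville normal form and estimates its potential, which involves two derivatives of $\rho$. He then applies the counting theorem for integrable potentials of Chavel and Dodziuk [CD, Theorem 4.1], which he reproves from the asymptotics of solutions.

The first part can be replaced by the Poincaré inequality on the fibres, as in [CD], [DM] and [M, §3]. The shortest route I know in the literature combines that shortcut with the second part above. McGowan [M] avoids the perturbation theorem when $a=-1$, but only for $\rho=c_1\varepsilon+c_2t$, where the potential is exactly constant.

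### What is new

The contribution is the proofs. We keep the standard bracketing and the fibrewise Poincaré inequality.

For Theorem A, the normal form of the perturbed operator, the estimate of its potential and the Chavel–Dodziuk theorem are all replaced by Lemma 1. Its idea is that *an integrable error in the coefficients amounts to a bounded error in the length of the interval*. The changes of variable are classical and go back to Liouville. We apply them to explicit model forms, so the only spectrum needed is that of $-d^2/dy^2$ on an interval. The lemma also covers the thresholds $\Lambda=(c_\pm bd/2)^2$, where integrability of a potential would not by itself give a bounded count.

For Theorem B, we use Judge's splitting into modes. We replace his weighted differential inequality by the Caccioppoli identity, which is needed for compactness anyway. This also removes the hypothesis $a\le-1$.

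We use only textbook tools: min–max with Dirichlet–Neumann bracketing [C, Chapter I], Rellich's theorem, interior elliptic regularity and Grönwall's inequality.

## 2. Splitting off the fibre mean

Fix $\Lambda>0$ and put
$$
q(f)=\int\big(|\nabla f|^2-\Lambda f^2\big)\,dV_\varepsilon ,
$$
where the integral is over the domain of $f$. On the collar,
$$
dV_\varepsilon=\rho^{a+\beta}\,dt\,dV_h,\qquad
|\nabla f|^2=\rho^{-2a}(\partial_tf)^2+\rho^{-2b}|\nabla_hf|^2 .
$$

Let $\mu$ be the first positive eigenvalue of $(M,h)$. Since $b>0$ and $\rho\le C(\varepsilon+|t|)$, we can fix $\delta>0$ such that $[-\delta,\delta]$ lies in the interior of $I$ and
$$
\Lambda\le\tfrac\mu2\,\rho^{-2b}\qquad\text{for } 0<\varepsilon\le\delta,\ |t|\le\delta .
$$

Let $J\subset[-\delta,\delta]$ be an interval. Write $f\in H^1(J\times M)$ as $f=u+w$, where $u(t)$ is the mean of $f(t,\cdot)$. On each fibre, $u$ and $w$ are orthogonal, and so are their gradients. The Poincaré inequality gives $\int_M|\nabla_hw|^2\ge\mu\int_Mw^2$. Hence
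$$
q(f)=q(u)+q(w),\qquad q(w)\ge\frac\mu2\int\rho^{-2b}w^2\,dV_\varepsilon .\tag{1}
$$

## 3. Proof of Theorem A

The *index* $\operatorname{ind}p$ of a quadratic form $p$ is the largest dimension of a subspace on which $p\le0$. Thus $p\le\tilde p$ implies $\operatorname{ind}p\ge\operatorname{ind}\tilde p$. By min–max, $\mathcal N_\Lambda(\varepsilon)$ is the index of $q$ on $H^1(N)$.

**Lemma 1.** *Let $E\in\mathbb R$, $C>0$ and $\omega=\sqrt{\max(E,0)}$. Let $x_0$ be sufficiently large in terms of $E$ and $C$, and let $L>0$. Suppose that a quadratic form $p$ on $H_0^1(x_0,x_0+L)$ satisfies*
$$
\Big|\,p(v)-\int(v'^2-Ev^2)\,dx\Big|\le C\int e^{-x}(v'^2+v^2)\,dx .\tag{2}
$$
*Then $|\operatorname{ind}p-\omega L/\pi|\le1+\omega/\pi$.*

*Proof.* Suppose first that $E>0$. For a smooth function $m>0$, the substitution $dy=m\,dx$ gives
$$
p_m(v):=\int\Big(\frac{v'^2}{m}-Emv^2\Big)dx=\int_0^{\ell}(v_y^2-Ev^2)\,dy,
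\qquad \ell=\int m\,dx .
$$
The Dirichlet eigenvalues of $[0,\ell]$ are $(k\pi/\ell)^2$ for $k\ge1$, so $\operatorname{ind}p_m=\lfloor\omega\ell/\pi\rfloor$.

Put $\eta(x)=C(1+1/E)e^{-x}$, and take $x_0$ so large that $\eta(x_0)\le\frac12$. The right side of (2) is at most $\int\eta\,(v'^2+Ev^2)\,dx$. Since $(1+2\eta)^{-1}\le1-\eta$ and $1+\eta\le(1-\eta)^{-1}$, we obtain
$$
p_{1+2\eta}\le p\le p_{1-\eta}.
$$
As $\int\eta\,dx\le\frac12$, both comparison forms have $|\ell-L|\le1$. This proves the claim.

Suppose now that $E\le0$. By Cauchy–Schwarz, $v(x)^2\le(x-x_0)\int v'^2$, so $\int e^{-x}v^2\le e^{-x_0}\int v'^2$. Therefore $p(v)\ge(1-2Ce^{-x_0})\int v'^2$. For large $x_0$ the index is zero. ∎

Now let $a=-1$. For a function $u$ of $t$ alone, $q(u)=\operatorname{vol}(M)\,q_{\rm rad}(u)$, where
$$
q_{\rm rad}(u)=\int\big(\rho^{\beta+1}u'^2-\Lambda\rho^{\beta-1}u^2\big)\,dt .
$$
Let $R=e^{x_0}\ge1$ be a constant, to be fixed in Step 1. For $\varepsilon<\delta/R$, cut $N$ into four pieces: the exterior $N\setminus((-\delta,\delta)\times M)$, and the cylinders over
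$$
J_-=[-\delta,-R\varepsilon],\qquad J_0=[-R\varepsilon,R\varepsilon],\qquad J_+=[R\varepsilon,\delta].
$$
Let $n_\pm$ be the index of $q_{\rm rad}$ on $H_0^1(J_\pm)$.

**Step 1: computing $n_\pm$.** On $J_\pm$, put $t=\pm\varepsilon e^x$ and $u=|t|^{-\beta/2}v(x)$. By homogeneity,
$$
\rho(\varepsilon,t)=c_\pm|t|\,\sigma(x),\qquad
\sigma(x)=\frac{\rho(e^{-x},\pm1)}{c_\pm}=1+O(e^{-x})\quad(x\ge0).
$$
The function $\sigma$ does not depend on $\varepsilon$. Substitution gives
$$
c_\pm^{-\beta-1}q_{\rm rad}(u)=\int_{x_0}^{\log(\delta/\varepsilon)}
\Big[\sigma^{\beta+1}\Big(v'-\frac\beta2v\Big)^2-\frac{\Lambda}{c_\pm^2}\,\sigma^{\beta-1}v^2\Big]dx .
$$
Since $\int vv'=0$, replacing $\sigma$ by $1$ turns this into $\int(v'^2-Ev^2)\,dx$ with $E=\Lambda/c_\pm^2-\beta^2/4$. The error made satisfies (2), with $C$ independent of $\varepsilon$ and of $x_0\ge0$. Fix $x_0$ large enough that Lemma 1 applies for both signs. Then
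$$
n_\pm=\frac{\omega_\pm}{\pi}\log\frac1\varepsilon+O_\Lambda(1).\tag{3}
$$

**Step 2: bracketing.** Extending functions by zero gives $\mathcal N_\Lambda(\varepsilon)\ge n_++n_-$. By Neumann bracketing, $\mathcal N_\Lambda(\varepsilon)$ is at most the sum of the indices of $q$ on the $H^1$ spaces of the four pieces.

On a cylinder $J\times M$, this index is at most that of $q_{\rm rad}$ on $H^1(J)$. Indeed, on a subspace where $q\le0$, (1) shows that $f\mapsto u$ is injective and that $q(u)\le0$. The pieces therefore contribute as follows.

* Over $J_\pm$, the index is at most $n_\pm+2$, because $H_0^1(J_\pm)$ has codimension two in $H^1(J_\pm)$.
* Over $J_0$, the substitution $t=\varepsilon s$ turns $q_{\rm rad}$ into $\varepsilon^\beta$ times a fixed regular Sturm–Liouville form on $[-R,R]$. Its index is finite and independent of $\varepsilon$.
* On the exterior, the metrics $g_\varepsilon$ are uniformly comparable to $g_0$ for small $\varepsilon$. So are their Rayleigh quotients, and the index is bounded.

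Thus $\mathcal N_\Lambda(\varepsilon)=n_++n_-+O_\Lambda(1)$, and (3) proves Theorem A. ∎

**Remark.** Apart from continuity, positivity and homogeneity, the proof uses only that $\rho(s,\pm1)=c_\pm+O(s)$. Theorem A therefore holds for Lipschitz $\rho$, with the Laplacian defined by its quadratic form.

## 4. Proof of Theorem B

Suppose that $\Delta f=\lambda f$ near the support of a smooth compactly supported function $\chi$. Testing the equation against $\chi^2f$ gives the Caccioppoli identity
$$
\int|\nabla(\chi f)|^2\,dV=\int\big(\lambda\chi^2+|\nabla\chi|^2\big)f^2\,dV .\tag{4}
$$

Let $K=N\setminus((-\delta/2,\delta/2)\times M)$, and let $\|\cdot\|_K$ be the norm of $H^1(K,g_0)$. Below, $j$ is large and all constants are independent of $j$.

**Step 1: the norm on $K$ controls every compact set.** We claim that for each compact $A\subset N^0$,
$$
\|\psi_j\|_{L^2(A,g_0)}\le C_A\|\psi_j\|_K .\tag{5}
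$$
On the collar write $\psi_j=u+w$ as in Section 2. Averaging over $M$ commutes with
$$
\Delta_\varepsilon=-\rho^{-a-\beta}\,\partial_t\,\rho^{\beta-a}\,\partial_t+\rho^{-2b}\Delta_h ,
$$
so $u$ and $w$ both satisfy the eigenvalue equation.

Fix a cutoff $\chi(t)$ supported in $(-\delta,\delta)$ and equal to $1$ on $[-\delta/2,\delta/2]$. The function $\chi w$ has fibre mean zero, and $\nabla\chi$ is supported in $K$. By (1), (4) and $\lambda_j\le\Lambda$,
$$
\frac\mu2\int_{|t|\le\delta/2}\rho^{-2b}w^2\,dV_{\varepsilon_j}
\le q(\chi w)\le\int|\nabla\chi|^2w^2\,dV_{\varepsilon_j}\le C\|\psi_j\|_K^2 .\tag{6}
$$

The vector $U=(u,\rho^{\beta-a}u')$ satisfies $U'=(\rho^{a-\beta}U_2,\,-\lambda_j\rho^{a+\beta}U_1)$. For fixed $0<r<\delta/2$, these coefficients are uniformly bounded on $r\le|t|\le\delta$. Grönwall's inequality gives $|U(t)|\le C_r|U(s)|$ for $s,t$ of the same sign in that range. Squaring and integrating in $s$ over $\pm[\delta/2,\delta]$ gives $|u(t)|\le C_r'\|\psi_j\|_K$. Together with (6), this proves (5).

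**Step 2: passing to the limit.** Since $\psi_j\ne0$, (5) shows that $\|\psi_j\|_K\ne0$. Rescale so that $\|\psi_j\|_K=1$.

By (4) and (5), $\chi\psi_j$ is bounded in $H^1$ for every $\chi\in C_c^\infty(N^0)$. Rellich's theorem and a diagonal argument give a subsequence along which $\lambda_j\to\lambda_*$ and $\psi_j\to\psi_*$, strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. The metrics converge locally uniformly, so $\psi_*$ is a weak, hence smooth, solution of $\Delta_0\psi_*=\lambda_*\psi_*$.

Now apply (4) to $\psi_j$ and to $\psi_*$. The right sides converge, so
$$
\|\nabla(\chi\psi_j)\|_{L^2}\to\|\nabla(\chi\psi_*)\|_{L^2}.
$$
By uniform convergence of the metrics, all these norms may be taken with respect to $g_0$. Weak convergence together with convergence of norms is strong convergence. Hence $\psi_j\to\psi_*$ in $H^1_{\rm loc}$. In particular $\|\psi_*\|_K=1$, so $\psi_*\ne0$. This proves the main assertion.

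**Step 3: the case of zero fibre means.** Now $\psi_j=w$ on the collar, and the zero means pass to the limit. Both sequences in the statement converge in $L^2_{\rm loc}$, so it remains to bound their mass near $t=0$.

For $r\le\delta/2$, (6) gives
$$
\int_{|t|\le r}\psi_j^2\,dV_{\varepsilon_j}\le C(\varepsilon_j+r)^{2b}.
$$
By Fatou's lemma, $\int_{0<|t|\le r}\psi_*^2\,dV_0\le Cr^{2b}$. Letting $j\to\infty$ and then $r\to0$ proves assertion 1.

For assertion 2 we use the convexity idea of [J, Lemma 3.4]. Put $F(t)=\int_M\psi_j(t,\cdot)^2\,dV_h$. For $-\delta\le s<t\le\delta$, Green's formula and (1) give
$$
\tfrac12\big[\rho^{\beta-a}F'\big]_s^t=\int_{[s,t]\times M}\big(|\nabla\psi_j|^2-\lambda_j\psi_j^2\big)\,dV_{\varepsilon_j}\ge0 .
$$
So $F'$ can change sign only from negative to positive. Consequently $F(t)\le F(s)+F(-s)$ whenever $|t|\le s\le\delta$. Integrating over $s\in[\delta/2,\delta]$ gives $F\le C$ on $[-\delta/2,\delta/2]$. If $a+\beta>-1$, it follows that
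$$
\int_{0<|t|\le r}\psi_j^2\,dV_0\le Cr^{a+\beta+1}
$$
uniformly in $j$. This proves assertion 2. ∎

## 5. Why the two corrections are necessary

This section is not used in the proofs above.

**The prefactor.** Let $a=-1$ and $\kappa>0$. Replacing $g_\varepsilon$ by $\kappa^{-2}g_\varepsilon$ and $\Lambda$ by $\kappa^2\Lambda$ leaves the eigenvalue count unchanged. The new family has data $(\kappa\rho,\kappa^{-2b-2}h)$, so $c_\pm$ becomes $\kappa c_\pm$. Our $\omega_\pm$ is unchanged, whereas the printed expression $c_\pm\sqrt{\Lambda-(c_\pm bd/2)^2}$ is multiplied by $\kappa^2$.

The slip occurs in the proof of [J, Lemma 7.2], where $\rho(1,t)^{-1}$ should be asymptotic to $(c_\pm|t|)^{-1}$. The two formulas agree when $c_\pm=1$, as for hyperbolic surfaces. Ours also agrees with the special case computed in [M, §3].

**The density factor.** Let $a+bd\le-1$. Take $N=S^1\times M$ with $I\subset S^1$. Extend $\rho(\varepsilon,\cdot)$ from $I$ to the circle, smoothly and positively away from $(\varepsilon,t)=(0,0)$, and use the warped metric on all of $N$.

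Let $\varphi\neq0$ satisfy $\Delta_h\varphi=\mu\varphi$. Let $y_\varepsilon>0$ be the ground state on $S^1$ of
$$
-\rho^{-a-\beta}\,\partial_t\,\rho^{\beta-a}\,\partial_t+\mu\rho^{-2b}.
$$
Then $y_\varepsilon\varphi$ is an eigenfunction of $\Delta_\varepsilon$ with zero fibre means. A fixed test function supported away from $t=0$ shows that its eigenvalue stays bounded. But $y_\varepsilon(0)>0$, and $|t|^{a+\beta}$ is not integrable at $0$. Hence no nonzero multiple of $y_\varepsilon\varphi$ belongs to $L^2(N^0,dV_0)$.
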